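\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\Fb}{\overline{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Last-mile shared delivery:\\ The optimal convergence rate for discrete sequential packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{discrete sequential packing} model of Cao, Olvera-Cravioto and Shen, $n$ packages lie on a circle and drivers claim bundles of consecutive packages at random times. For bounded bundle sizes, those authors proved that the expected proportion of packages picked up by a fixed time is within $O(1/n)$ of a limit. We show that the limit exists for every bundle size distribution, and that the largest error over any window $[0,T]$ is governed, from above and from below, by the tail of an explicit compound Poisson variable. If the largest bundle size is $m\ge2$, this error is $n^{-(1+o(1))n/(m-1)}$, and we compute its oscillating leading term at each fixed time. We also compute the leading term for subexponential bundle sizes. The rate $O(1/n)$ holds on a window if and only if the bundle size $B$ satisfies $P(B>n)=O(1/n)$.
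\end{abstract}

\section{Introduction}

A distribution center that hands part of its last-mile deliveries to private drivers must forecast how many packages those drivers will take. The forecast determines both the reward it should offer and the number of vans it needs for the rest. Cao, Olvera-Cravioto and Shen~\cite{COS} model this as a discrete sequential packing (DSP) problem. The $n$ packages are ordered along a closed tour, requests for bundles of consecutive packages arrive at each location at rate $\lambda$, and a request is served only if its whole bundle is still available.

Let $\C(t,n,\lambda)$ be the expected number of packages picked up by time $t$. For bounded bundle sizes, \cite{COS} computes $\alpha(t,\lambda)=\lim_n\C(t,n,\lambda)/n$ and proves that, for fixed $t$,
\begin{equation}\label{eq:old}
\left|\C(t,n,\lambda)/n-\alpha(t,\lambda)\right|=O(n^{-1}).
\end{equation}
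This is what justifies using $n\alpha$ in place of $\C$ when the rewards are optimized. It leaves open the true size of the error, its uniformity in $t$ and $\lambda$, and the case of unbounded bundle sizes.

We address all three questions. Consider a chain made of a Poisson number of independent bundles, each sharing one package with the previous one, and let $\Psi(n)$ be the probability that it spans at least $n$ packages. Our main theorem states that the largest error over a window $[0,T]$ eventually lies between $\Psi((1+\eps)n)^{1+\eps}$ and $\Psi(n)^{1-\eps}$. It needs no assumption on the support, moments or regularity of the bundle size distribution. For regular tails the error is therefore $\Psi(n)^{1+o(1)}$. We show that this simpler formula is false in general, and find the optimal bounds on the exponent. For bounded and for subexponential bundle sizes we obtain the leading term of the error at each fixed time.

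The technical difficulty is that the error is an alternating sum over chains of overlapping requests. For the upper bound we symmetrize over the order of the requests, which produces an almost factorial decay even when the mean bundle size is infinite. For the lower bound we must exclude cancellation. We do so by showing that there is none within a single Taylor coefficient at $t=0$, and then passing from that coefficient to the time window with V.~Markov's polynomial inequality.

Section~\ref{S.Lit} reviews related work. Section~\ref{S.Model} describes the model and states the results, all of which are proved in Section~\ref{S.Proofs}. Section~\ref{S.Examples} evaluates the rate for common distributions, and the Appendix states the two classical results that we use.

\section{Literature review}\label{S.Lit}

The DSP problem is a one-dimensional model of random sequential adsorption, a subject surveyed by Evans~\cite{Evans}. For R\'enyi's parking problem~\cite{Renyi} on an interval of length $x$, Dvoretzky and Robbins~\cite{DR} showed that the expected number of cars at saturation is linear in $x$ up to an error $O((2e/x)^{x-3/2})$. The lattice version with a single bundle size $m$ goes back to Flory~\cite{Flory}, Page~\cite{Page} and Mackenzie~\cite{Mackenzie}. Time-dependent versions on a finite line were studied by Bartelt~\cite{Bartelt} and by Coffman et al.~\cite{Coffman}.

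Apart from \eqref{eq:old}, the closest rate result that we know of is due to Clay and Sim\'anyi~\cite{CS}. For a single size $m$, at saturation and on a line, they bound the error in their series for the gap densities by a multiple of $2^p/p!$, where $p=n/(m-1)+O(1)$. Factorial errors also appear in the seating problems studied by Chern, Hwang and Tsai~\cite{CHT}, and Gerin's construction~\cite{Gerin} of the process for pairs exhibits the underlying mechanism. A factorial upper bound for bounded sizes is thus to be expected. In that case our contribution is the exact leading term, for every mixture of sizes and every finite time.

For mixtures, Pinsky~\cite{Pinsky} recently computed the saturation density on a lattice with two sizes. His limit in which one size tends to infinity shows a separation of time scales similar to the one in Lemma~\ref{L.Trunc} below. Fan and Mani~\cite{FM} allow unbounded lengths in the continuum, and prove that the saturation density converges under an additional condition on the length distribution. We are not aware of earlier two-sided estimates of the rate for a general size distribution.

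We use several standard tools of this literature. The equations for the probabilities of empty intervals, and their exponential solution for long intervals, are described in~\cite{Evans}. The expansion in powers of $t$ over sequences of overlapping objects is used in~\cite{DWJ}. The solution for a randomly diluted initial state, which corresponds to our generating function \eqref{eq:Phi}, appears for a single size in~\cite{BK}. The polynomial in its exponent is built from the function $\varphi$ of~\cite{COS}.

\section{Model description}\label{S.Model}

We first define the DSP problem for an arbitrary bundle size distribution and state our results. We then note what they imply for the computation of the rewards.

\subsection{The expected number of packages picked up}

There are $n$ packages on a circle. At each location $i$, requests of size $j$ arrive according to a Poisson process of rate $\lambda f(j)$, independently over $i$ and $j$. Here $f$ is the mass function of a positive integer variable $B$ with distribution $F$ and tail $\Fb=1-F$. Such a request is accepted if $j\le n$ and the packages $i,\dots,i+j-1$ (mod $n$) are all available, in which case they are removed. Otherwise it is rejected. We write $\C(t,n,\lambda)$ for the expected number of packages removed by time $t\in[0,\infty]$, and $\K(t,n,\lambda)$ for the same quantity on a line, where requests that do not fit are rejected.

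Both quantities depend on $(t,\lambda)$ only through $\lambda t$, so we take $\lambda=1$ and drop it from the notation. We assume throughout that $f(1)<1$, since otherwise $\C(t,n)/n=1-e^{-t}$ for every $n$.

\subsubsection{Results on the rate of convergence}

For $k,l\ge1$ define
\begin{equation}\label{eq:aw}
a_k=\sum_{j=1}^k(k+1-j)f(j),\qquad w_{k,k+l}=(l+1)f(k+l)+2\sum_{j=l+1}^{k+l-1}f(j).
\end{equation}
If $J\subset\Z$ is an interval of $k$ points, then $a_k$ is the rate of requests contained in $J$, and $w_{k,k'}$ is the rate of requests that meet $J$ and whose union with $J$ has $k'>k$ points. Define $p_1,p_2,\dots$ recursively by
\begin{equation}\label{eq:p}
p_k'(t)=-a_kp_k(t)-\sum_{i<k}w_{i,k}\,p_i(t),\qquad p_k(0)=1(k=1).
\end{equation}
The first result identifies the limit. For bounded sizes it is the limit computed in~\cite{COS}.

\begin{theorem}\label{T.Limit}
For every $F$, the series $\alpha(t)=1-\sum_{k\ge1}p_k(t)$ converges absolutely and uniformly on $[0,\infty]$, and both $\C(t,n)/n$ and $\K(t,n)/n$ converge to $\alpha(t)$ uniformly on $[0,\infty]$. Moreover, $\alpha(t)<1$ for $t<\infty$.
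\end{theorem}

Our object of study is the error
\[
\Delta_n(t)=\frac{\C(t,n)}{n}-\alpha(t),\qquad \|\Delta_n\|_T=\sup_{0\le t\le T}|\Delta_n(t)|.
\]
Let $B_1,B_2,\dots$ be independent copies of $B$, let $N$ be an independent Poisson variable of mean one, and put
\[
S_r=1+\sum_{i=1}^r(B_i-1),\qquad \Psi(x)=P(S_N\ge x).
\]
The following is our main result.

\begin{theorem}\label{T.Main}
For every $F$, every $T\in(0,\infty]$ and every $\eps\in(0,1)$,
\[
\Psi\big((1+\eps)n\big)^{1+\eps}\;\le\;\|\Delta_n\|_T\;\le\;\Psi(n)^{1-\eps}
\]
for all sufficiently large $n$.
\end{theorem}

The next proposition shows that $(1+\eps)n$ cannot be replaced by $n$ in general. It also gives the exact range of validity of the rate in \eqref{eq:old}.

\begin{proposition}\label{P.Sharp}
Fix $T\in(0,\infty]$.
\begin{itemize}
\item[i)] For every $F$,
\[
1\le\liminf_{n\to\infty}\frac{\log\|\Delta_n\|_T}{\log\Psi(n)}\le\limsup_{n\to\infty}\frac{\log\|\Delta_n\|_T}{\log\Psi(n)}\le2 .
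\]
The ratio tends to $1$ if $-\log\Psi$ is regularly varying, and there is an $F$ for which its upper limit is $2$.
\item[ii)] $\|\Delta_n\|_T=O(1/n)$ if and only if $\Fb(n)=O(1/n)$.
\end{itemize}
\end{proposition}

In the setting of \eqref{eq:old}, namely bounded sizes and a fixed time, we can compute the leading term.

\begin{theorem}\label{T.Bounded}
Suppose that the largest possible bundle size is $m\ge2$, and let $d=m-1$ and $\mu=E[B]$.
\begin{itemize}
\item[i)] Fix $0<t<\infty$ and define
\[
G_t(x)=-2\sum_{l=1}^{d}\Fb(l)(1-e^{-lt})\frac{x^l}{l},\qquad
Z_n=\frac{m\,e^{(\mu-2)t}}{4\sqrt{2\pi dn}}\;x_n^{-n}e^{G_t(x_n)},
\]
where $x_n$ is the root of $xG_t'(x)=n$ whose argument tends to $\pi/d$. Then, as $n\to\infty$,
\[
\Delta_n(t)=\begin{cases}Z_n+o(|Z_n|),&m=2,\\ 2\re Z_n+o(|Z_n|),&m\ge3.\end{cases}
\]
Furthermore, $Z_{n+1}/Z_n\sim1/x_n$, so $\Delta_n(t)$ changes sign infinitely often.
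\item[ii)] For every $t\in(0,\infty]$,
\[
\limsup_{n\to\infty}\;n\,|\Delta_n(t)|^{d/n}=2e\,f(m)\,(1-e^{-dt}),
\]
unless $t=\infty$ and $f(1)>0$, in which case $\Delta_n(\infty)=0$ for all $n$.
\end{itemize}
\end{theorem}

At the other extreme, recall that an $F$ with unbounded support is \emph{subexponential} if $P(B_1+B_2>x)\sim2\Fb(x)$. Here the error is due to the requests that are too large for the circle.

\begin{theorem}\label{T.Subexp}
If $F$ is subexponential, then uniformly in $t\in[0,\infty]$,
\[
\Delta_n(t)=-(1-\alpha(t))\,E\big[1-e^{-Bt};\,B>n\big]+o(\Fb(n)).
\]
In particular, $\Delta_n(t)\sim-(1-\alpha(t))\Fb(n)$ for fixed $t\in(0,\infty)$, and $\|\Delta_n\|_T\sim\Fb(n)$ for $T\in(0,\infty]$.
\end{theorem}

For distributions covered by neither of the last two theorems, our lower bound concerns the supremum over a window, and we make no claim about a lower bound at an individual time.

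\subsection{Consequences for the rewards}

The cost minimized in~\cite{COS} over the incentive rate $z$ has the form $A_0+A_1\C+A_2\sqrt{n-\C}$, where $\C=\C(T,n,\lambda(z))$. The coefficients $A_1$ and $A_2$ are bounded when $z$ and the destinations range over bounded sets. Replacing $\C$ by $n\alpha$ therefore changes the cost by $O\big(n\|\Delta_n\|_\infty+(n\|\Delta_n\|_\infty)^{1/2}\big)$, uniformly in $z$ and for any function $\lambda(z)$. The incentive rate that minimizes the approximate cost is optimal up to twice this amount. For bounded bundle sizes, the total loss thus tends to zero faster than exponentially in $n$.

\section{Proofs}\label{S.Proofs}

We work with $u_n(t)=1-\C(t,n)/n$, the probability that a given package is available at time $t$, and with $u=1-\alpha$, so that $\Delta_n=u-u_n$. The letters $c$ and $C$ denote positive constants that depend only on $F$ and on the parameters that have been fixed. Let $m_0$ be the smallest possible bundle size and $c_0=f(m_0)/m_0$. From \eqref{eq:aw},
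\[
c_0k\le a_k\le k\quad(k\ge m_0),\qquad a_k/k\to1,\qquad a_k=w_{i,k}=0\quad(k<m_0).
\]
For $m_0\le\ell\le\infty$, a superscript $[\ell]$ means that $f(j)$ is replaced by $f(j)1(j\le\ell)$, without renormalizing. The bound $a_k\ge c_0k$ survives this truncation. Also, $u_n^{[\ell]}=u_n$ for $n\le\ell$ and $p_k^{[\ell]}=p_k$ for $k\le\ell$.

A request $I$ is specified by its location and its size $|I|\le n$, and we also write $I$ for its set of packages. Let $P_A(t)$ be the probability that all packages of a set $A$ are available at time $t$. This event ends when a request meeting $A$ is accepted, so
\begin{equation}\label{eq:hier}
P_A'(t)=-\sum_{I:\,I\cap A\neq\emptyset}f(|I|)\,P_{A\cup I}(t),\qquad P_A(0)=1 .
\end{equation}
Write $P_k$ when $A$ is an arc of $k$ packages. Two intersecting arcs that do not cover the circle behave like intervals of $\Z$. Hence
\begin{equation}\label{eq:arcs}
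P_k'=-a_kP_k-\sum_{k<k'<n}w_{k,k'}P_{k'}-W_kP_n\quad(k<n),\qquad P_n(t)=e^{-nF(n)t},
\end{equation}
where $W_k$ is the rate of requests that meet the arc and cover its complement. Lifting these requests to $\Z$ gives $W_k\le\sum_{k'=n}^{2n}w_{k,k'}$. Note also that $0\le P_k(t)\le e^{-a_kt}$ for $k\le n$.

To control the $p_k$, define
\[
\pi_1=1,\qquad \pi_k=\frac1{c_0k}\sum_{i<k}\pi_iw_{i,k}\quad(k\ge2),\qquad \Pi_n=\sum_{k\ge n}\pi_k .
\]
For $k\ge2$ we have $p_k(t)=-\sum_{i<k}w_{i,k}\int_0^te^{-a_ks}p_i(t-s)\,ds$. By induction, the limits $p_k(\infty)$ exist and $|p_k^{[\ell]}(t)|\le\pi_k^{[\ell]}\le\pi_k$. The following lemma is the source of our general upper bounds.

\begin{lemma}\label{L.Path}
Let $0<\theta<1$ and $K_\theta=2/(c_0(1-\theta))$. For every non-decreasing $\phi\ge0$,
\[
\sum_{k\ge1}\pi_k^{[\ell]}\phi(k)\le\sum_{r\ge0}\frac{K_\theta^r}{(r!)^\theta}\,E\big[\phi(S_r);\,B_1,\dots,B_r\le\ell\big].
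\]
Consequently, for each $\eps\in(0,1)$ there is a $C_\eps$, independent of $\ell$ and $n$, such that
\begin{equation}\label{eq:Pi}
\Pi_n^{[\ell]}\le C_\eps\,P(S_N\ge n,\ B_1,\dots,B_N\le\ell)^{1-\eps},
\end{equation}
and there is a $C$, independent of $\ell$, such that
\begin{equation}\label{eq:mean}
\sum_{k\ge1}k\,\pi_k^{[\ell]}\le C\,E[B;\,B\le\ell].
\end{equation}
\end{lemma}

\begin{proof}
Let $J\subset\Z$ be an interval of $k$ points. An interval of $x+1\ge2$ points has $M(k,x)=\min\{2x,k+x\}$ positions in which it meets $J$ without being contained in it. Choose one uniformly, and let $l$ be the number of points that it adds to $J$. If $k\ge x$, then $l$ is uniform on $\{1,\dots,x\}$. If $k<x$, then $x-k+1\le l\le x$, and every value except the smallest has probability $2/(k+x)\ge1/x$. In both cases we can generate $l$ from a uniform variable $U$ on $(0,1)$ in such a way that $Ux\le l\le x$.

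Put $X_i=B_i-1$ and $k_0=1$. Apply this step successively with $x=X_i$ and independent uniforms $U_i$, obtaining lengths $k_1<k_2<\cdots$. Expanding the recursion for $\pi_k^{[\ell]}$ gives
\[
\sum_k\pi_k^{[\ell]}\phi(k)=\sum_{r\ge0}E\left[\phi(k_r)\prod_{i=1}^r\frac{M(k_{i-1},X_i)}{c_0k_i};\ 2\le B_1,\dots,B_r\le\ell\right].
\]
With $Y_i=U_iX_i$ we have $Y_1+\dots+Y_i\le k_i\le S_i$. Since also $k_i\ge\max\{k_{i-1},X_i\}$,
\[
\frac{M(k_{i-1},X_i)}{k_i}\le2\min\Big\{1,\frac{X_i}{k_i}\Big\}\le2\,U_i^{-\theta}\Big(\frac{Y_i}{Y_1+\dots+Y_i}\Big)^{\theta}.
\]
The products $V=\prod_{i\le r}Y_i/(Y_1+\dots+Y_i)$ sum to one over the $r!$ orderings of the indices, because they are the probabilities of the outcomes of size-biased sampling without replacement. By concavity, the average of $V^\theta$ over the orderings is at most $(r!)^{-\theta}$. Once $\phi(k_r)$ is bounded by $\phi(S_r)$, all other factors are symmetric in the i.i.d.\ pairs $(B_i,U_i)$. The first claim now follows from $E[U^{-\theta}]=1/(1-\theta)$.

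For \eqref{eq:Pi}, take $\phi(k)=1(k\ge n)$ and $\theta=1-\eps/2$, and let $\psi$ be the probability on its right-hand side. Since $P(S_r\ge n,\,B_1,\dots,B_r\le\ell)\le\min\{1,e\,r!\,\psi\}$, the $r$th term is at most $K_\theta^r(r!)^{-\eps/2}(e\psi)^{1-\eps}$, which is summable in $r$. For \eqref{eq:mean}, take $\phi(k)=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Limit}]
By \eqref{eq:Pi}, $\sum_k\pi_k<\infty$, so the series converges absolutely and uniformly. Let $n>m_0$. The system \eqref{eq:arcs} is triangular, and the first row of its matrix exponential is $(p_1,\dots,p_{n-1},\tilde p_n)$, where
\begin{equation}\label{eq:last}
|\tilde p_n(t)|=\bigg|\sum_{k<n}W_k\int_0^tp_k(t-s)e^{-nF(n)s}ds\bigg|\le\sum_{k<n}\sum_{k'=n}^{2n}\frac{\pi_kw_{k,k'}}{c_0n}\le2\Pi_n .
\end{equation}
The sum of this row is $u_n$. The same argument applies after truncation, so
\begin{equation}\label{eq:basic}
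\sup_{0\le t\le\infty}\big|u_n^{[\ell]}(t)-u^{[\ell]}(t)\big|\le3\,\Pi_n^{[\ell]}.
\end{equation}
Taking $\ell=\infty$ proves the claim for $\C$.

On the line, \eqref{eq:hier} still holds, and $P_J(t)\le e^{-a_{|J|}t}$ for intervals $J$. Fix $k>m_0$ and a package at distance at least $k$ from both ends. Iterate the integral form of \eqref{eq:hier}, starting from this package and stopping when the interval has $k$ or more points. The terms that have not been stopped add up to $\sum_{i<k}p_i(t)$, and the stopped terms add up to at most $\Pi_k$ in absolute value. Hence $|\K(t,n)/n-\alpha(t)|\le2\Pi_k+2k/n$, which proves the claim for $\K$.

Finally, $u$ is continuous and non-increasing with $u(0)=1$. Choose $t_1>0$ with $u(t_1)>1/2$, and $k\ge m_0$ with $ke^{-c_0kt_1}<1/4$. For large $n$, with probability at least $1/4$, a given package belongs at time $t_1$ to a maximal run of fewer than $k$ available packages. It stays available as long as no request arrives at the locations of this run. Thus $u(t_1+t)\ge e^{-kt}/4>0$.
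\end{proof}

Before proving the main theorem we need to know the effect of deleting the large requests. Define $H_n(t)=E[1-e^{-Bt};\,B>n]$, and note that the formula for $M(k,x)$ gives
\begin{equation}\label{eq:delta}
\delta_k:=\sum_{k'>k}\frac{w_{k,k'}}{c_0k'}\le\frac2{c_0}E\big[\min\{1,B/k\}\big]\to0\qquad\text{as }k\to\infty .
\end{equation}

\begin{lemma}\label{L.Trunc}
As $n\to\infty$, uniformly in $t\in[0,\infty]$,
\[
u^{[n]}(t)-u(t)=\big(u(t)+o(1)\big)H_n(t).
\]
\end{lemma}

\begin{proof}
It suffices to consider finite $t$. Run the untruncated process on a circle of $L>n$ packages. For an arc $J$ of $k$ packages and $n<j\le L$, let $\tau_{k,j}(s)$ be the sum of $P_{J\cup I}(s)$ over the requests $I$ of size $j$ that meet $J$. By \eqref{eq:hier}, the differences $P_k^{[n]}-P_k$ satisfy the equations of the truncated process with the source terms $\sum_{j=n+1}^Lf(j)\tau_{k,j}$. Variation of constants gives
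\begin{equation}\label{eq:duh}
u_L^{[n]}(t)-u_L(t)=\sum_{j=n+1}^Lf(j)\sum_{k<L}\int_0^tp_k^{[n]}(t-s)\tau_{k,j}(s)\,ds+O(\Pi_L).
\end{equation}
The last term is that of $k=L$, which we bounded using \eqref{eq:last} and $\int_0^\infty\tau_{L,j}\le1/c_0$.

The sum $\tau_{k,j}$ has between $j$ and $j+k$ terms, each of the form $P_i$ with $j\le i\le j+k$. In particular $\tau_{k,j}(s)\le(j+k)e^{-c_0js}$. The integral form of \eqref{eq:arcs} also shows that
\[
e^{-is}-2\delta_i\le P_i(s)\le e^{-a_is}.
\]
Hence, for fixed $k$ and $j\to\infty$, we have $j^{-1}\tau_{k,j}(y/j)\to e^{-y}$, uniformly in $L\ge j$ and in bounded $y\ge0$, with the dominating function $2e^{-c_0y}$. Since $p_k$ has a bounded derivative and $p_k^{[n]}=p_k$ for $n\ge k$, the substitution $s=y/j$ yields
\[
\int_0^tp_k^{[n]}(t-s)\tau_{k,j}(s)\,ds=\big(p_k(t)+o(1)\big)(1-e^{-jt})\qquad\text{as }n\to\infty,
\]
uniformly in $t$ and in $L\ge j>n$.

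For arbitrary $k$, the same integral is at most $C\pi_k^{[n]}(1+k/n)(1-e^{-jt})$ in absolute value. By \eqref{eq:mean}, for any $k_*$,
\[
\sum_{k\ge k_*}\pi_k^{[n]}(1+k/n)\le\Pi_{k_*}+C\,E[B;\,B\le n]/n=\Pi_{k_*}+o(1).
\]
Letting $L\to\infty$ in \eqref{eq:duh} we obtain $|u^{[n]}-u-uH_n|\le(C\Pi_{k_*}+o(1))H_n$, and $k_*$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}]
The upper bound follows from \eqref{eq:basic} and from \eqref{eq:Pi} with $\eps/2$ in place of $\eps$. For the lower bound, decrease $T$ so that $T\le1$ and $u(T)\ge1/2$, and let
\[
\Lambda=-\log\Psi((1+\eps)n),
\]
which is finite and tends to infinity. We will show that $\|\Delta_n\|_T\ge e^{-(1+o(1))\Lambda}$.

\emph{Step 1: comparison with a larger circle.} Let $L=19n$ and $g=u_n-u_L^{[n]}$. View $S_N-1$ as the value at time one of a compound Poisson process. If $S_N\ge L$ and all jumps are smaller than $n$, then this process completes six successive increases of at least $2n$ by time one. By the strong Markov property, this has probability at most $\Psi(2n)^6\le e^{-6\Lambda}$. Thus \eqref{eq:basic} and \eqref{eq:Pi}, with exponent $1/2$, give
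\begin{equation}\label{eq:split}
-\Delta_n=g+(u^{[n]}-u)+O(e^{-3\Lambda}).
\end{equation}
By Lemma~\ref{L.Trunc}, for large $n$,
\begin{equation}\label{eq:hb}
H_n(t)/3\le u^{[n]}(t)-u(t)\le2\Fb(n),\qquad0\le t\le T .
\end{equation}

\emph{Step 2: the Taylor coefficients of $g$.} Call a sequence of requests $I_1,\dots,I_r$ of sizes at most $n$ a \emph{chain} if each $I_i$ meets $\{0\}\cup I_1\cup\dots\cup I_{i-1}$, and give it the weight $\prod_if(|I_i|)$. Let $\omega_r(n)$ and $\omega_r(L)$ be the total weights of such chains on the two circles. The function $g$ is entire, and iterating \eqref{eq:hier} shows that $g^{(r)}(0)=(-1)^r(\omega_r(n)-\omega_r(L))$. In particular $g(0)=g'(0)=0$ and $|g^{(r)}(0)|\le L^r$.

Every chain on the circle of $n$ packages lifts to a chain in $\Z$ contained in $(-n,n)$. Indeed, lift each request in turn so that it meets the union of $\{0\}$ and the previous lifts. If this lift leaves $(-n,n)$, then it contains $n$ or $-n$, and we replace it by its translate by $\mp n$, which contains $0$ and so lies in $(-n,n)$. Reducing modulo $L$, we obtain a weight-preserving injection into the chains on the larger circle that avoid the location $n$.

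On the other hand, given sizes $j_i\le n$ and integers $0\le l_i<j_i$, let $I_i$ have size $j_i$ and right endpoint $l_1+\dots+l_i$. These are distinct chains on the larger circle, and they cover the location $n$ if $\sum_il_i\ge n$. Therefore, with $X_i=B_i-1$,
\begin{equation}\label{eq:coef}
|g^{(r)}(0)|\ge E\Big[\#\Big\{(l_1,\dots,l_r):0\le l_i\le X_i,\ \textstyle\sum_il_i\ge n\Big\};\ B_1,\dots,B_r\le n\Big].
\end{equation}

\emph{Step 3: polynomial approximation.} Let $b=\min\{T,\Lambda/n\}$ and $D=\lceil55\Lambda\rceil$, and let $q$ be the Taylor polynomial of $g$ of degree $D$ at $0$. On $[0,b]$,
\[
|g-q|\le\sum_{r>D}\frac{(19\Lambda)^r}{r!}\le e^{19e\Lambda-D}\le e^{-3\Lambda}.
\]
By \eqref{eq:split}, it follows that $|q+u^{[n]}-u|\le\mathcal E:=\|\Delta_n\|_T+Ce^{-3\Lambda}$ on $[0,b]$. Hence $\eta:=\max_{[0,b]}|q|\le\mathcal E+2\Fb(n)$. Put $\kappa=2D^2/(bn)$, so that $1\le\kappa\le C\Lambda\max\{1,\Lambda/n\}$. Theorem~\ref{T.Markov} gives
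\begin{equation}\label{eq:mk}
\max_{[0,b]}|q^{(s)}|\le\eta\,(\kappa n)^s/s!,\qquad1\le s\le D .
\end{equation}
At the point $t_*=1/(9\kappa^2n)\le b$, the case $s=2$ and $q(0)=q'(0)=0$ give $|q(t_*)|\le\eta/(324\kappa^2)$. Also $H_n(t_*)\ge\Fb(n)nt_*/2$. So \eqref{eq:hb} yields
\[
\frac{\Fb(n)}{54\kappa^2}\le\mathcal E+\frac{\mathcal E+2\Fb(n)}{324\kappa^2}.
\]
It follows that $\max\{\Fb(n),\eta\}\le C\kappa^2\mathcal E\le C\Lambda^4\mathcal E$. It now suffices to prove that
\begin{equation}\label{eq:goal}
\max\{\Fb(n),\eta\}\ge e^{-(1+o(1))\Lambda}.
\end{equation}

\emph{Step 4: choice of a coefficient.} By the definition of $\Psi$, and since $\sum_{r\ge1}2^{-r}=1$, there is an $r\ge1$ with
\begin{equation}\label{eq:r}
P(S_r\ge(1+\eps)n)\ge2^{-r}r!\,e^{-\Lambda}.
\end{equation}
Then $2^{-r}r!\le e^\Lambda$, so $r=o(\Lambda)$. Since $e^{-\Lambda}\ge e^{-1}\Fb(1)^{2n}/(2n)!$, we also have $r\le3n$ for large $n$.

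If $r\Fb(n)$ is at least half the right-hand side of \eqref{eq:r}, then $\Fb(n)\ge e^{-\Lambda}/(4r)$ and \eqref{eq:goal} holds. Otherwise, \eqref{eq:r} remains true, up to a factor $1/2$, with the added restriction $B_1,\dots,B_r\le n$. The $X_i$ not exceeding $\eps n/(4r)$ add up to at most $\eps n/4$. A union bound over the set of the remaining indices shows that, for $n\ge4/\eps$ and some $1\le s\le r$, the event
\[
A=\Big\{\frac{\eps n}{4r}<X_i<n\text{ for all }i\le s,\quad X_1+\dots+X_s\ge(1+\eps/2)n\Big\}
\]
has probability at least $\frac12\,4^{-r}r!\,e^{-\Lambda}$. On $A$, any integers $l_i\in[(1-\eps/4)X_i,X_i]$ have sum at least $n$, and there are at least $\eps^2n/(16r)$ choices for each. By \eqref{eq:coef} and \eqref{eq:mk},
\[
\eta\ge\frac{s!\,|g^{(s)}(0)|}{(\kappa n)^s}\ge s!\Big(\frac{\eps^2}{16r\kappa}\Big)^s\frac{r!}{2\cdot4^r}\,e^{-\Lambda}.
\]
Since $s\le\min\{3n,\Lambda\}$, we have $\kappa\le C\Lambda^2/s$. Using also $s!\ge(s/e)^s$ and $r!/r^s\ge e^{-r}$, we conclude that $\eta\ge c^r(s/\Lambda)^{2s}e^{-\Lambda}$. As $s\le r=o(\Lambda)$, this proves \eqref{eq:goal}.
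\end{proof}

For Proposition~\ref{P.Sharp} we need a second upper bound, which improves on \eqref{eq:Pi} for some irregular heavy tails.

\begin{lemma}\label{L.Second}
For all large $n$ and all $\ell\ge n$,
\[
\Pi_n^{[\ell]}\le C\Big(P(n\le B\le\ell)+n^{-2}\big(E[B;\,B<n]\big)^2\Big).
\]
\end{lemma}

\begin{proof}
The recursion for $\pi_k^{[\ell]}$ gives
\[
\Pi_n^{[\ell]}\le\sum_{k<n}\pi_k\sum_{k'\ge n}\frac{w^{[\ell]}_{k,k'}}{c_0k'}+\Pi_n^{[\ell]}\sup_{k\ge n}\delta_k,
\]
and by \eqref{eq:delta} the last term can be absorbed into the left-hand side. Fix $k<n$. Requests of size at least $n$ contribute at most $2P(n\le B\le\ell)/c_0$ to the inner sum. A request of size $j<n$ can produce a union of $n$ or more points only if $k+j>n$ and neither interval contains the other. This leaves at most $2\min\{k,j\}\le4kj/n$ positions, so these requests contribute at most $4kE[B;\,B<n]/(c_0n^2)$. To finish, use \eqref{eq:mean} and the fact that $\pi_k=\pi_k^{[n-1]}$ for $k<n$.
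\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.Sharp}]
i) The bound on the lower limit and the regularly varying case are immediate from Theorem~\ref{T.Main}. As in \eqref{eq:r}, choose $r=o(|\log\Psi(n)|)$ with $P(S_r\ge n)\ge2^{-r}r!\,\Psi(n)$. Then
\[
\Psi(2n-1)\ge\frac{P(S_r\ge n)^2}{e\,(2r)!}\ge e^{-1}16^{-r}\Psi(n)^2=\Psi(n)^{2+o(1)},
\]
and Theorem~\ref{T.Main} shows that the upper limit is at most $2$.

For the example, let $j_1=2$ and $j_{i+1}=2^{j_i}$, and let $f$ be supported on these integers with $f(j_i)$ proportional to $1/j_i$. For $n=j_i+1$ we have $\Psi(n)\ge cf(2)f(j_i)\ge c/n$, whereas $P(B\ge n)=O(2^{-n})$ and $E[B;\,B<n]=O(i)=n^{o(1)}$. By \eqref{eq:basic} and Lemma~\ref{L.Second}, $\|\Delta_n\|_\infty\le n^{-2+o(1)}$ along this sequence.

ii) If $\Fb(n)=O(1/n)$, then $E[B;\,B<n]=O(\log n)$, and we apply \eqref{eq:basic} and Lemma~\ref{L.Second}. Conversely, suppose that $\|\Delta_n\|_T=O(1/n)$. Since $\Fb\le e\Psi$, Theorem~\ref{T.Main} with $\eps=1/2$ gives $\Fb(n)=O(n^{-2/3})$. Hence $\Pi_n^{[n]}\le C(f(n)+n^{-4/3})$ by Lemma~\ref{L.Second}. Now $u_n=u_n^{[n]}$, so Lemma~\ref{L.Trunc} and \eqref{eq:basic} show that, for any $F$ and uniformly in $t$,
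\begin{equation}\label{eq:expansion}
\Delta_n(t)=-\big(u(t)+o(1)\big)H_n(t)+O\big(\Pi_n^{[n]}\big).
\end{equation}
Taking a fixed finite $t\in(0,T]$ we get $\Fb(n)\le C(1/n+f(n))$. Every interval $(k,2k]$ contains an $n$ with $f(n)\le1/k$, so $\Fb(2k)=O(1/k)$.
\end{proof}

We turn to bounded sizes, where the error has an exact integral representation that can be analyzed by the saddle point method.

\begin{proof}[Proof of Theorem~\ref{T.Bounded}]
Let $\nu=\mu-1=\sum_{l=1}^d\Fb(l)$. By \eqref{eq:aw}, for all $k$ we have $w_{k,k+d}>0$ and $w_{k,k+l}=0$ for $l>d$. Moreover $w_{1,m}=mf(m)$, and
\begin{equation}\label{eq:bulk}
a_k=k-\nu,\qquad w_{k,k+l}=2\Fb(l)\qquad\text{for }k\ge d .
\end{equation}

\emph{Step 1: an exact formula.} Define
\begin{equation}\label{eq:Phi}
\Phi_k(s,x)=x^ke^{-(k-\nu)s+G_s(x)},\qquad k\ge d .
\end{equation}
By \eqref{eq:bulk}, $\partial_s\Phi_k=-a_k\Phi_k-\sum_lw_{k,k+l}\Phi_{k+l}$, or equivalently
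\begin{equation}\label{eq:Phirec}
\Phi_k(s,x)=x^ke^{-a_ks}-\sum_{l=1}^dw_{k,k+l}\int_0^se^{-a_kv}\Phi_{k+l}(s-v,x)\,dv .
\end{equation}
Use \eqref{eq:Phirec} to define $\Phi_k$ for $k=d-1,\dots,1$. Each $\Phi_k$ is entire in $x$ and divisible by $x^k$. The coefficients of each power of $x$ solve a finite triangular system, and comparison with \eqref{eq:p} gives $\Phi_1(s,x)=\sum_kp_k(s)x^k$. In particular $u(s)=\Phi_1(s,1)$.

Let $n\ge2m$. Then $W_k=0$ for $k<n-d$, while for $1\le h\le d$,
\[
W_{n-h}=\sum_{j>h}(j-h+1)f(j)=2\Fb(h)+\sum_{l>h}\Fb(l).
\]
The differences $P_k(s)-\Phi_k(s,1)$, $k<n$, vanish at $s=0$. They satisfy \eqref{eq:arcs} with $-W_kP_n$ replaced by a source term, which is zero for $k<n-d$ and equals $e^{-ns}\beta_h(s)$ for $k=n-h$, where
\[
\beta_h(s)=2e^{\nu s+G_s(1)}\sum_{l=h}^d\Fb(l)e^{-(l-h)s}-2\Fb(h)-\sum_{l>h}\Fb(l).
\]
Therefore
\begin{equation}\label{eq:exact}
-\Delta_n(t)=\sum_{h=1}^d\int_0^tp_{n-h}(t-s)e^{-ns}\beta_h(s)\,ds .
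\end{equation}
The functions $\beta_h$ do not depend on $n$, and
\begin{equation}\label{eq:beta}
\beta_d(0)=0,\qquad\beta_d'(0)=-2\nu f(m),\qquad\beta_{d-1}(0)=f(m)\quad\text{if }d\ge2 .
\end{equation}

Now fix $t\in(0,\infty)$ and write $\gamma_l=2\Fb(l)(1-e^{-lt})>0$ for $l\le d$. After the scaling $x=(n/\gamma_d)^{1/d}z$, the equation $xG_t'(x)=n$ converges to $z^d=-1$. So $x_n$ is well defined for large $n$, and $\rho=|x_n|$ satisfies $\gamma_d\rho^d\sim n$. Also $G_t(x_n)=n/d+o(n)$. By \eqref{eq:exact} and Cauchy's formula,
\begin{equation}\label{eq:cauchy}
\Delta_n(t)=\frac1{2\pi i}\oint_{|x|=\rho}\frac{\Xi(x)}{x^{n+1}}\,dx,\qquad
\Xi(x)=-\sum_{h=1}^dx^h\int_0^t\Phi_1(t-s,x)e^{-ns}\beta_h(s)\,ds .
\end{equation}

\emph{Step 2: estimates for $\Xi$.} Let $\Omega=\{\rho e^{i\vartheta}:\cos(d\vartheta)\le-1/2\}$. On the rest of the circle, $\re G_s(x)\le n/(2d)+o(n)$ for all $s\le t$. By \eqref{eq:Phi} and \eqref{eq:Phirec}, $|\Xi(x)|\le e^{n/(2d)+o(n)}$ there, so this part contributes $o(|Z_n|)$ to \eqref{eq:cauchy}.

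On $\Omega$, the derivative $\partial_sG_s(x)=-2\sum_l\Fb(l)e^{-ls}x^l$ has real part at least $cn$ for $s\le t$. Thus
\begin{equation}\label{eq:dom}
|e^{G_{s-v}(x)}|\le e^{-cnv}|e^{G_s(x)}|,\qquad0\le v\le s\le t .
\end{equation}
Each integration in \eqref{eq:Phirec} therefore gains a factor $O(1/n)=O(\rho^{-d})$, and downward induction gives $|\Phi_k(s,x)|\le C\rho^k|e^{G_s(x)}|$ for $k\le2d$. It follows that
\begin{equation}\label{eq:Phi1}
\Phi_1(s,x)=-mf(m)\int_0^se^{-a_1v}\Phi_m(s-v,x)\,dv+O\big(\rho+|e^{G_s(x)}|\big).
\end{equation}
It also follows that the $h$th term of $\Xi(x)e^{-G_t(x)}$ is $O(\rho^{h+1}/n)$ for $h<d$, and is $O(\rho^{d+1}/n^2)$ for $h=d$ because $\beta_d(0)=0$. Hence $\Xi e^{-G_t}$ is bounded on $\Omega$.

Suppose next that $x\in\Omega$ varies with $n$ so that $x/x_n\to1$, and put $\zeta=e^{-dt}/(1-e^{-dt})$. Then $-2f(m)x^d/n\to1+\zeta$, and $G_{t-y/n}(x)-G_t(x)\to-\zeta y$ for fixed $y\ge0$. By \eqref{eq:Phi}, \eqref{eq:Phi1} and dominated convergence, which \eqref{eq:dom} justifies,
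\[
\Phi_1(t-y/n,x)\sim-mf(m)\,x^me^{-(m-\nu)t+G_t(x)}\,\frac{e^{-\zeta y}}{\zeta n}\sim\frac m2\,x\,e^{(\mu-2)t+G_t(x)}e^{-\zeta y}.
\]
Substitute $s=y/n$ in $\Xi$ and use \eqref{eq:beta}. If $d\ge2$, only the term $h=d-1$ survives, and $\Xi(x)$ is asymptotic to $\frac m2e^{(\mu-2)t+G_t(x)}$ times $-f(m)x^d/(n(1+\zeta))$. If $d=1$, then $\nu=f(2)$ and the last factor is instead $2f(2)^2x^2/(n(1+\zeta))^2$. Both factors tend to $1/2$, so
\begin{equation}\label{eq:Xi}
\Xi(x)e^{-G_t(x)}\to\frac m4e^{(\mu-2)t}.
\end{equation}

\emph{Step 3: the saddle points.} Let $\Gamma(\vartheta)=G_t(\rho e^{i\vartheta})-in\vartheta$ and $\vartheta_n=\arg x_n$. Then $\Gamma'(\vartheta_n)=0$ and $\Gamma''(\vartheta)=dn\,e^{id\vartheta}+o(n)$ uniformly, so $\re\Gamma''\le-cn$ on $\Omega$. The set $\Omega$ consists of $d$ arcs centered at the odd multiples of $\pi/d$. On the arc containing $x_n$, substitute $\vartheta=\vartheta_n+v/\sqrt n$. By \eqref{eq:Xi} and dominated convergence, this arc contributes $(1+o(1))Z_n$ to \eqref{eq:cauchy}. If $d\ge2$, the conjugate arc is a different one and contributes the conjugate amount.

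Other arcs exist only if $d\ge3$. At the center $\vartheta$ of any of the $d$ arcs,
\[
\re\Gamma(\vartheta)=\frac{\gamma_d}{d}\rho^d+\frac{\gamma_{d-1}}{d-1}\rho^{d-1}\cos\vartheta+O(\rho^{d-2}),\qquad\re\Gamma'(\vartheta)=O(\rho^{d-1}).
\]
Since $\re\Gamma''\le-c\rho^d$, the maximum of $\re\Gamma$ on the arc exceeds its central value by $O(\rho^{d-2})$. As $\gamma_{d-1}>0$, we have $\re\Gamma\le\re\Gamma(\vartheta_n)-c\rho^{d-1}$ on the arcs not centered at $\pm\pi/d$, and these are negligible. This proves the asymptotic formula.

Treating $n$ as a real variable, the derivative of $G_t(x_n)-n\log x_n$ is $-\log x_n$. Hence $Z_{n+1}/Z_n\sim1/x_n$, and the argument of $Z_n$ turns by $-\pi/d+o(1)$ at each step. This completes i). It also shows that $|\Delta_n(t)|\ge c|Z_n|$ for at least one of any two consecutive large $n$. Since $|Z_n|=(e\gamma_d/n)^{n/d}e^{o(n)}$, part ii) follows for finite $t$.

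\emph{Step 4: the case $t=\infty$.} If $f(1)>0$, every package is eventually picked up and $\Delta_n(\infty)=0$. Let $f(1)=0$ and write $p_k=p_k(\infty)$. Then $p_1=1$ and $a_kp_k=-\sum_{i<k}w_{i,k}p_i$ for $k\ge2$. No $d$ consecutive $p_k$ vanish: if $p_i$ were the last nonzero term before such a run, the equation for $k=i+d$ would give $w_{i,i+d}\,p_i=0$.

Put $b_k=(k!/(2f(m))^k)^{1/d}$, $y_k=b_kp_k$ and $Y_k=\max_{0\le i<d}|y_{k-i}|>0$. By \eqref{eq:bulk}, $(k-\nu)p_k=-2\sum_l\Fb(l)p_{k-l}$ for $k\ge2d$, which gives $y_k=-y_{k-d}+o(Y_{k-1})$. Hence $Y_k/Y_{k-1}\to1$ and $Y_k=e^{o(k)}$.

The $\beta_h$ are smooth and $O(e^{\nu s})$. So we may let $t\to\infty$ in \eqref{eq:exact}, and
\[
\int_0^\infty e^{-ns}\beta_h(s)\,ds=\frac{\beta_h(0)}n+\frac{\beta_h'(0)}{n^2}+O(n^{-3}).
\]
With $\rho_n=(n/(2f(m)))^{1/d}$ we have $b_n/b_{n-h}\sim\rho_n^h$, and \eqref{eq:beta} yields
\[
-b_n\Delta_n(\infty)=\frac{y_{n-d+1}+o(Y_n)}{2\rho_n}.
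\]
(For $d=1$ we used $y_n\sim-y_{n-1}$.) We have $|y_{n-d+1}|\le Y_n$ for all $n$, and $|y_{n-d+1}|\ge Y_n/2$ for infinitely many $n$. Therefore $\limsup_nn|\Delta_n(\infty)|^{d/n}=\lim_nn\,b_n^{-d/n}=2ef(m)$.
\end{proof}

The remaining theorem follows quickly from \eqref{eq:expansion}.

\begin{proof}[Proof of Theorem~\ref{T.Subexp}]
By \eqref{eq:expansion}, the first claim holds if $\Pi_n^{[n]}=o(\Fb(n))$. For $r\ge1$,
\[
P(S_r\ge n,\ B_1,\dots,B_r\le n)\le P(B_1+\dots+B_r>n-1)-P\Big(\max_{i\le r}B_i>n\Big).
\]
By Theorem~\ref{T.Kesten}, the right-hand side is $o(\Fb(n))$ for each $r$, and it is at most $C2^r\Fb(n)$ for all $r$ and $n$. Lemma~\ref{L.Path} with $\theta=1/2$ and dominated convergence give $\Pi_n^{[n]}=o(\Fb(n))$.

For fixed $t\in(0,\infty)$ we have $H_n(t)\sim\Fb(n)$ and $u(t)>0$, which gives the second claim. Finally, $u(t)H_n(t)\le\Fb(n)$ for all $t$, with asymptotic equality at $t=n^{-1/2}$, which gives the third.
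\end{proof}

\section{Examples}\label{S.Examples}

\subsection{Bundles of one or two packages}

If $m=2$, then $x_n=-n/(2f(2)(1-e^{-t}))$. Theorem~\ref{T.Bounded} and Stirling's formula give
\[
\Delta_n(t)\sim\frac{e^{-f(1)t}}{2}\cdot\frac{\big(-2f(2)(1-e^{-t})\big)^n}{n!}.
\]
So for large $n$ the limit underestimates the proportion picked up when $n$ is even, and overestimates it when $n$ is odd.

\subsection{Common bundle size distributions}

The function $\Psi$ is easy to estimate. For $x\ge1$, an integer $j\ge1$ and $r=\lceil n/j\rceil$,
\[
\frac{\Fb(j)^r}{e\,r!}\le\Psi(n)\le x^{1-n}\exp\big(E[x^{B-1}]-1\big).
\]
The lower bound comes from the event $\{N=r,\ B_1,\dots,B_r>j\}$, and the upper bound is Chernoff's. For the choices in Table~\ref{Tab}, the two bounds agree on the logarithmic scale. In each case $-\log\Psi$ is regularly varying, so Proposition~\ref{P.Sharp} gives the last column.

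\begin{table}[h]
\centering
\caption{Rates of convergence for light-tailed bundle sizes}\label{Tab}
\begin{tabular}{lccc}
\hline
\emph{Bundle size distribution}&$x$&$j$&$-\log\|\Delta_n\|_T\sim$\\
\hline
Largest size $m$&$n^{1/(m-1)}$&$m-1$&$n\log n/(m-1)$\\
Poisson($\beta$), conditioned to be positive&$\beta^{-1}\log n$&$\lceil\log n\rceil$&$n\log\log n$\\
$\log\Fb(n)\sim-\gamma n$, e.g., geometric&$x\uparrow e^\gamma$&$n$&$\gamma n$\\
\hline
\end{tabular}
\end{table}

The case studies of~\cite{COS} use a Poisson distribution restricted to $\{1,\dots,20\}$, for which the error is $n^{-(1+o(1))n/19}$. Discretized Pareto, lognormal and heavy-tailed Weibull distributions are subexponential, and for them $\|\Delta_n\|_T\sim\Fb(n)$.

\section{Appendix}

The first result is V.~Markov's inequality (see~\cite[Section~2.7]{Rivlin}), rescaled to the interval $[0,b]$.

\begin{theorem}\label{T.Markov}
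If $q$ is a real polynomial of degree at most $D$ and $1\le s\le D$, then
\[
\max_{[0,b]}|q^{(s)}|\le\Big(\frac2b\Big)^s\prod_{i=0}^{s-1}\frac{D^2-i^2}{2i+1}\,\max_{[0,b]}|q|\le\frac{(2D^2/b)^s}{s!}\max_{[0,b]}|q| .
\]
\end{theorem}

The second collects standard properties of subexponential distributions, the last of which is Kesten's bound (see~\cite[Section~1.3]{EKM}).

\begin{theorem}\label{T.Kesten}
If $F$ is subexponential, then $\Fb(x-1)\sim\Fb(x)$, and $P(B_1+\dots+B_r>x)\sim r\Fb(x)$ for every $r\ge1$, as $x\to\infty$. Moreover, there is a $C$ such that $P(B_1+\dots+B_r>x)\le C2^r\Fb(x)$ for all $r\ge1$ and $x\ge0$.
\end{theorem}

\end{document}
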